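\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EG}{\underline{E}\Gamma}

\title{Finite dimensional approximations of group $C^*$-algebras inside uniform Roe algebras}
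\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the countable groups whose reduced $C^*$-algebra is included in the uniform Roe algebra with nuclear dimension zero. For virtually polycyclic groups this happens exactly when the rational homology vanishes in odd degrees, which answers a question of Jabbari.
\end{abstract}

\maketitle

\section{Introduction}

Nuclear dimension was defined for $C^*$-algebras by Winter and Zacharias \cite{WZ} and for $^*$-homomorphisms by Tikuisis and Winter \cite{TW}. A separable algebra has dimension zero when it is approximately finite dimensional (AF). For maps the condition is more flexible: a unital inclusion $A\subset B$ has dimension zero when finite subsets of $A$ can be approximated by finite dimensional subalgebras of $B$. Castillejos and Neagu studied these maps in \cite{CN} and showed that, in the setting of the classification of $^*$-homomorphisms, they approximately factor through AF-algebras.

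The reduced $C^*$-algebra of a countable group $\Gamma$ embeds into an AF-algebra if and only if $\Gamma$ is amenable (\cite{Rosenberg,TWW}, see also \cite{Schafhauser}). This says nothing about whether the finite dimensional approximations can respect the geometry of the group. To impose this, one asks for them to lie in the uniform Roe algebra $C^*_u(\Gamma)=\ell^\infty(\Gamma)\rtimes_r\Gamma$, the closure of the finite propagation operators on $\ell^2(\Gamma)$. The problem is then to decide when the canonical inclusion
$$
\iota_\Gamma: C^*_r(\Gamma)\longrightarrow C^*_u(\Gamma)
$$
has nuclear dimension zero. The algebra $C^*_u(\Gamma)$ itself has dimension zero only for locally finite groups \cite{LW}, and dimension one for all other exact groups \cite{GLZZ}.

This problem was taken up by Jabbari in \cite{Jabbari}. He proved that $\dimnuc(\iota_\Gamma)$ is at most one for exact groups and infinite otherwise, and that dimension zero forces $\Gamma$ to be amenable and $\iota_\Gamma$ to vanish on $K_1$, with integer and finite coefficients. He obtained dimension zero for locally finite groups, for the infinite dihedral group, and for the groups built from these by finite products and increasing unions. When $\Gamma$ has a normal subgroup $\ZZ^d$ of finite index, he showed that a holonomy invariant vector in an odd exterior power of $\QQ^d$ rules out dimension zero, and asked whether this is the only obstruction.

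In this note we show that Jabbari's necessary conditions are sufficient for every countable group, and we relate them to group homology (Theorem \ref{main}). After tensoring $C^*_u(\Gamma)$ with the universal UHF-algebra, the inclusion has dimension zero if and only if $\Gamma$ is amenable and $H_k(\Gamma;\QQ)=0$ for all odd $k$. The same criterion holds for $\iota_\Gamma$ itself when $\Gamma$ is virtually polycyclic, so his question has a positive answer (Corollary \ref{crystal}). It also holds for finitely generated branch groups and many wreath products. In particular, the Grigorchuk group and some non-trivial torsion-free groups give inclusions of dimension zero (Corollary \ref{examples}).

\section{Preliminaries}

This section collects the material on zero dimensional maps, classification and equivariant $K$-homology needed later. Throughout, $\Gamma$ is a countable discrete group, $\mathcal{Z}$ is the Jiang-Su algebra and $\mathcal{Q}$ is the universal UHF-algebra. We abbreviate completely positive and contractive to CPC. For a unital $C^*$-algebra $B$ we write $T(B)$ for its tracial states and $\rho_B:K_0(B)\longrightarrow\Aff T(B)$ for the pairing map.

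\begin{definition}[\cite{TW}]
A $^*$-homomorphism $\theta:A\longrightarrow B$ has \emph{nuclear dimension at most $n$} if it is a point-norm limit of compositions $\varphi\psi$, where $\psi:A\longrightarrow F_0\oplus\cdots\oplus F_n$ is a CPC map into a finite dimensional $C^*$-algebra and $\varphi$ restricts to a CPC order zero map $F_k\longrightarrow B$ for each $k$. The least such $n$ is denoted $\dimnuc(\theta)$.
\end{definition}

The equivalence of (i) and (iii) below is \cite[Lemma 4.1]{Jabbari}. Condition (ii) is handled by an extreme point argument, as was done for identity maps by Castillejos in \cite{Castillejos}.

\begin{lemma}\label{local}
For a unital $^*$-homomorphism $\theta:A\longrightarrow B$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\dimnuc(\theta)=0$.
\item For some $m\in\mathbb{N}$, $\theta$ is a point-norm limit of compositions $\varphi\psi$, where $\psi$ is a CPC map into a finite dimensional $C^*$-algebra and $\varphi$ is a convex combination of $m$ CPC order zero maps.
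\item For every finite subset $\mathfrak{F}\subset A$ and $\varepsilon>0$ there is a finite dimensional unital $C^*$-subalgebra $F\subset B$ with $\dist(\theta(a),F)<\varepsilon$ for all $a\in\mathfrak{F}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). To prove (iii) we may suppose that $\mathfrak{F}$ consists of unitaries and contains $1_A$. Fix $0<\delta<\min\{1,\varepsilon/2\}$ and choose $\psi$ and $\varphi=\sum_k\lambda_k\varphi_k$ with $\|\varphi\psi(u)-\theta(u)\|\leq\delta^2/(2m)$ for $u\in\mathfrak{F}$, numbered so that $\lambda_1\geq 1/m$. For a unit vector $\xi$ in a faithful unital representation of $B$,
\begin{equation}
\sum_{k=1}^m\lambda_k\big(1-\operatorname{Re}\langle\varphi_k\psi(u)\xi,\theta(u)\xi\rangle\big)\leq\frac{\delta^2}{2m}.
\end{equation}
All the terms are non-negative, and the first one gives $\|\varphi_1\psi(u)-\theta(u)\|\leq\delta$. In particular $h=\varphi_1(1)\geq 1-\delta$. By the structure theorem for order zero maps \cite{orderzero}, $\pi=h^{-1}\varphi_1$ is a unital $^*$-homomorphism with $\|\pi-\varphi_1\|\leq\delta$, and its range is the required algebra.

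If (iii) holds, Arveson's extension theorem gives a CPC projection $P:B\longrightarrow F$. Then $\|P\theta(a)-\theta(a)\|<2\varepsilon$ for $a\in\mathfrak{F}$, which proves (i).
\end{proof}

For $n\geq2$ we set $K_i(A;\ZZ/n)=K_i(A\otimes\mathcal{O}_{n+1})$. These groups fit into natural exact sequences
\begin{equation}\label{bockstein}
K_i(A)\stackrel{n}{\longrightarrow}K_i(A)\longrightarrow K_i(A;\ZZ/n)\longrightarrow K_{1-i}(A)\stackrel{n}{\longrightarrow}K_{1-i}(A),
\end{equation}
and together with $K_*(A)$ they form the total $K$-theory $\underline{K}(A)$. We will say that $\theta$ \emph{vanishes on odd $K$-theory} if $K_1(\theta)=0$ and $K_1(\theta;\ZZ/n)=0$ for all $n\geq2$. The following obstructions are known (\cite{CN}, \cite[Section 4]{Jabbari}).

\begin{lemma}\label{necessary}
If a unital embedding $\theta:C^*_r(\Gamma)\longrightarrow B$ has nuclear dimension zero, then $\Gamma$ is amenable and $\theta$ vanishes on odd $K$-theory.
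\end{lemma}

\begin{proof}
The maps $P\theta$ from the previous proof are approximately multiplicative and approximately isometric. Hence $C^*_r(\Gamma)$ is quasidiagonal, and $\Gamma$ is amenable by \cite{Rosenberg}. Let $O$ be $\CC$ or $\mathcal{O}_{n+1}$. By Lemma \ref{local}, the image of a unitary in $M_k(C^*_r(\Gamma)\otimes O)$ is close to a unitary in $M_k(F\otimes O)$ for some finite dimensional $F\subset B$. Its class is zero because $K_1(F\otimes O)=0$.
\end{proof}

Call a $C^*$-algebra $B$ \emph{admissible} if it is unital, simple, separable, nuclear and $\mathcal{Z}$-stable, $T(B)\neq\emptyset$, and $\rho_B$ has dense range. We will use the following case of the classification of unital embeddings \cite[Theorem B]{CGSTW}.

\begin{theorem}[Carri\'on, Gabe, Schafhauser, Tikuisis, White]\label{classification}
Let $A$ be a unital separable nuclear $C^*$-algebra satisfying the UCT and let $B$ be admissible.
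\begin{enumerate}[(i)]
\item Let $\kappa\in KK(A,B)$ and let $\gamma:T(B)\longrightarrow T(A)$ be a continuous affine map whose values are faithful. Suppose $\kappa_*[1_A]=[1_B]$ and $\tau(\kappa_*x)=\gamma(\tau)(x)$ for all $x\in K_0(A)$ and $\tau\in T(B)$. Then there is a unital embedding $A\longrightarrow B$ which induces $\gamma$ on traces and agrees with $\kappa$ on $\underline{K}(A)$.
\item Two unital embeddings $A\longrightarrow B$ inducing the same maps on traces and on $\underline{K}(A)$ are approximately unitarily equivalent.
\end{enumerate}
\end{theorem}

The invariant in \cite{CGSTW} also contains the Hausdorffised algebraic $K_1$-group. For $B$ this is an extension of $K_1(B)$ by $\Aff T(B)/\overline{\rho_B(K_0(B))}=0$. So that component of a morphism is determined by the map on $K_1$, and its compatibility conditions hold automatically.

The next lemma follows the strategy of Castillejos and Neagu \cite{CN}, which is to factor the invariant through that of an AF-algebra and then apply classification. We give a proof in the form we need.\begin{lemma}\label{factor}
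Let $A$ and $B$ be as in Theorem \ref{classification} and let $\theta:A\longrightarrow B$ be a unital embedding which vanishes on odd $K$-theory. Then there are a simple unital AF-algebra $D$ and unital embeddings $\alpha:A\longrightarrow D$ and $\beta:D\longrightarrow B$ such that $\theta$ is approximately unitarily equivalent to $\beta\alpha$.
\end{lemma}

\begin{proof}
By (\ref{bockstein}), each element of the torsion subgroup $T\subset K_0(A)$ comes from some $K_1(A;\ZZ/n)$, so $\theta_*(T)=0$. Choose a countable free abelian group $G_0$ mapping onto $K_0(B)$ and set
\begin{equation}
G=\big(K_0(A)/T\big)\oplus G_0,\qquad e=([1_A]+T,0).
\end{equation}
The group $G$ is torsion-free, and $\theta_*$ together with the chosen map defines a surjection $q:G\longrightarrow K_0(B)$ with $q(e)=[1_B]$. Declare a non-zero $g\in G$ to be positive if $\rho_Bq(g)$ is strictly positive. As $\rho_Bq$ has dense range, $G$ becomes a non-cyclic simple dimension group with order unit $e$, and its states are exactly the evaluations of $\rho_Bq$ at points of $T(B)$. By \cite{EHS} there is a simple unital infinite dimensional AF-algebra $D$ with $(K_0(D),[1_D])=(G,e)$. Thus $T(D)$ is identified with $T(B)$ and $\rho_D=\rho_Bq$. Since $D$ is $\mathcal{Z}$-stable \cite{JS}, it is admissible. The UCT for $D$ and Theorem \ref{classification}(i) give a unital embedding $\beta:D\longrightarrow B$ inducing $q$ and this identification of traces.

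By \cite{RS}, $A$ is $KK$-equivalent to $A^0\oplus A^1$, where $A^0$ and $A^1$ are separable and commutative and $K_1(A^0)=K_0(A^1)=0$. Let $t^i\in KK(A^i,B)$ be the components of $[\theta]$. We will lift each of them along $\beta$.

Choose $\kappa^0\in KK(A^0,D)$ inducing $x\mapsto(x+T,0)$ on $K_0$. Then $\beta_*\kappa^0$ and $t^0$ agree on $K_0(A^0)$, and hence on its quotient $K_0(A^0;\ZZ/n)$. Both vanish on $K_1(A^0;\ZZ/n)$, the first because $D$ is AF and the second by hypothesis. So they agree on $\underline{K}(A^0)$.

The class $t^1$ is zero on $K$-theory, so it lies in the subgroup $\Ext(K_1(A),K_0(B))$ given by the UCT. Since $q$ is surjective, so is
\begin{equation}
q_*:\Ext(K_1(A),G)\longrightarrow\Ext(K_1(A),K_0(B)).
\end{equation}
By naturality of the UCT there is $\kappa^1\in KK(A^1,D)$ with $\beta_*\kappa^1=t^1$.

The class $\kappa=(\kappa^0,\kappa^1)\in KK(A,D)$ sends $[1_A]$ to $[1_D]$. It is compatible with $\gamma(\tau\beta)=\tau\theta$, $\tau\in T(B)$, because $q\kappa_*=\theta_*$ on $K_0(A)$. Each $\tau\theta$ is faithful as $B$ is simple. Let $\alpha:A\longrightarrow D$ be the embedding provided by Theorem \ref{classification}(i). Then $\beta\alpha$ and $\theta$ agree on traces and total $K$-theory, and Theorem \ref{classification}(ii) applies.
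\end{proof}

Our admissible algebras will be crossed products. A free action of $\Gamma$ on the Cantor set $X$ is \emph{almost finite} if for every finite $K\subset\Gamma$ and $\delta>0$ there is a finite partition
\begin{equation}\label{castle}
X=\bigsqcup_i\bigsqcup_{s\in S_i}sV_i
\end{equation}
with each $V_i$ clopen and each $S_i\subset\Gamma$ a finite $(K,\delta)$-invariant set. The following theorem is from \cite{CJKMST}; see also \cite[Theorem 12.4]{Kerr}.

\begin{theorem}[Conley, Jackson, Kerr, Marks, Seward, Tucker-Drob]\label{tilings}
An infinite amenable group $\Gamma$ has a free minimal almost finite action on the Cantor set, and the crossed product of any such action is $\mathcal{Z}$-stable.
\end{theorem}

\begin{lemma}\label{admissible}
For an action as in Theorem \ref{tilings}, $C(X)\rtimes_r\Gamma$ and $(C(X)\rtimes_r\Gamma)\otimes\mathcal{Q}$ are admissible.
\end{lemma}

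\begin{proof}
Only the density of the range of the pairing map needs an argument. By freeness, the traces of both algebras correspond to the invariant probability measures $\mu$ on $X$. The functions $\mu\mapsto\mu(U)$, with $U$ clopen, span a dense subspace of the continuous affine functions. It is therefore enough to approximate $t\mu(U)$, for $t\in[0,1]$, by the measure of a clopen set, uniformly in $\mu$.

Given $N$, choose a partition (\ref{castle}) with $|S_i|\geq N$ for all $i$; this is possible since $\Gamma$ is infinite. After splitting the $V_i$, each level $sV_i$ is contained in $U$ or disjoint from it. If $U$ contains $m_i$ levels over $V_i$, select $\lfloor tm_i\rfloor$ of them. The union $U'$ of the selected levels satisfies $|\mu(U')-t\mu(U)|\leq\sum_i\mu(V_i)\leq 1/N$.
\end{proof}

We now turn to equivariant $K$-homology \cite{BCH,Kasparov}. For a proper $\Gamma$-CW-complex $Z$ and a $\Gamma$-$C^*$-algebra $C$, set
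\begin{equation}
h_*(Z;C)=\varinjlim KK^\Gamma_*(C_0(Z'),C'),
\end{equation}
where $Z'$ runs over the cocompact invariant subcomplexes of $Z$ and $C'$ over the separable invariant subalgebras of $C$. Any other $KK$-group with non-separable second variable will be understood as the analogous limit. This is a $\Gamma$-homology theory in $Z$, natural in $C$, and $h_*(\Gamma/H;C)=K_*(C\rtimes H)$ for finite $H$. We write $E\Gamma$ and $\EG$ for the universal free and proper $\Gamma$-CW-complexes, and recall three standard facts.
\begin{enumerate}[(a)]
\item For amenable $\Gamma$, the assembly map $h_*(\EG;C)\longrightarrow K_*(C\rtimes_r\Gamma)$ is an isomorphism, natural in $C$ \cite{HK}.
\item The skeleta of $Z$ give a spectral sequence converging to $h_{p+q}(Z;C)$, with $E^1_{p,q}=\bigoplus_\sigma K_q(C\rtimes\Gamma_\sigma)$. Here $\sigma$ runs over representatives of the orbits of $p$-cells. For $Z=E\Gamma$ we have $E^2_{p,q}=H_p(\Gamma;K_q(C))$.
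\item If $\Gamma$ acts freely on $Z$ and trivially on $C$, then $h_*(Z;C)$ is the non-equivariant $K$-homology of $Z/\Gamma$ with coefficients in $C$. In this case (b) is an Atiyah-Hirzebruch spectral sequence, so it degenerates at $E^2$ after tensoring with $\QQ$.
\end{enumerate}

For an abelian group $V$, let $V^\Gamma$ be the module of all functions $\Gamma\longrightarrow V$ under left translation. The bounded functions in $\ZZ^\Gamma$ form the submodule $\ell^\infty(\Gamma,\ZZ)$.

\begin{lemma}\label{spectral}
Let $(C,L)$ be $(\ell^\infty(\Gamma),\ell^\infty(\Gamma,\ZZ))$ or $(\ell^\infty(\Gamma)\otimes\mathcal{O}_{n+1},(\ZZ/n)^\Gamma)$ and let $Z$ be a contractible proper $\Gamma$-CW-complex. In the spectral sequence for $h_*(Z;C)$ the rows with $q$ odd vanish, and for $q$ even
$$
E^1_{*,q}=C_*(Z)\otimes_\Gamma L,\qquad E^2_{p,q}=H_p(\Gamma;L).
$$
The map $h_*(E\Gamma;C)\longrightarrow h_*(\EG;C)$ is an isomorphism.
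\end{lemma}

\begin{proof}
We have $K_0(C)=L$ and $K_1(C)=0$. For a finite subgroup $H$, a choice of coset representatives shows that the $H$-algebra $C$ is induced from the trivial subgroup. Hence $K_1(C\rtimes H)=0$, and the natural map from the coinvariants $L_H$ to $K_0(C\rtimes H)$ is an isomorphism. This identifies the $E^1$ page. Since $L$ is an induced $H$-module, $H_j(H;L)=0$ for $j>0$. By \cite[VII.7]{Brown}, $C_*(Z)\otimes_\Gamma L$ therefore computes the equivariant homology $H^\Gamma_*(Z;L)$, which is $H_*(\Gamma;L)$ as $Z$ is contractible. These identifications are natural in $Z$, so $E\Gamma\longrightarrow\EG$ induces an isomorphism on $E^2$.
\end{proof}

We finish with a class of groups for which this spectral sequence vanishes with finite coefficients.

\begin{definition}
A group has \emph{large products} if, for every $k\in\mathbb{N}$, it has a normal subgroup which is a direct product of $k$ groups, none of them locally finite.
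\end{definition}

Finitely generated branch groups have large products, given by their rigid level stabilisers. So do $\bigoplus_{\mathbb{N}}\Lambda$ and the restricted wreath product $\Lambda\wr\Delta$, whenever $\Lambda$ is not locally finite and $\Delta$ is infinite.

\begin{lemma}\label{products}
If $\Gamma$ is amenable and has large products, then $K_0(C^*_u(\Gamma))$ and $K_1(C^*_u(\Gamma))$ are rational vector spaces.
\end{lemma}

\begin{proof}
By (\ref{bockstein}), fact (a) and Lemma \ref{spectral}, it is enough to show that $H_*(\Gamma;\FF^\Gamma)=0$ for every field $\FF$ of prime order. Fix $k$ and a normal subgroup $N=N_1\times\cdots\times N_k$ as in the definition. By the Lyndon-Hochschild-Serre spectral sequence, it suffices to prove $H_j(N;\FF^\Gamma)=0$ for $j<k$. Homology commutes with directed unions, so for this we may replace each $N_i$ by an infinite finitely generated subgroup. As an $N$-module, $\FF^\Gamma$ is $V^N$ for some vector space $V$.

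Choose a free resolution of $\FF$ over $\FF N_i$ which begins with the map $(\FF N_i)^{r_i}\longrightarrow\FF N_i$ given by a finite generating set. It is a directed union of finitely generated free subcomplexes $P_i$ containing these two terms. The dual complex $P_i^*=\Hom_{N_i}(P_i,\FF N_i)$ has $H^0(P_i^*)=(\FF N_i)^{N_i}=0$, because $N_i$ is infinite. By finite generation,
\begin{equation}
(P_1\otimes\cdots\otimes P_k)\otimes_NV^N\cong\Hom_\FF(P_1^*\otimes\cdots\otimes P_k^*,V),
\end{equation}
and the K\"unneth formula shows that this complex has no homology in degrees below $k$. The direct limit of these complexes computes $H_*(N;V^N)$.
\end{proof}

\section{The Main Result}

The proof has three steps. First we show that the obstructions of Lemma \ref{necessary} are the only ones, by replacing $C^*_u(\Gamma)$ with an admissible algebra in which they still vanish. Then we compute $K_*(\iota_\Gamma)$ rationally. Finally we deal with torsion for virtually polycyclic groups.

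Let $U$ be $\CC$ or $\mathcal{Q}$, and define $\iota_\Gamma^U:C^*_r(\Gamma)\longrightarrow C^*_u(\Gamma)\otimes U$ by $\iota_\Gamma^U(a)=\iota_\Gamma(a)\otimes1_U$. Factorisations through Cantor crossed products were used in \cite{Jabbari} to bound the dimension. Here the action has to be chosen according to the $K$-theory.

\begin{lemma}\label{sufficient}
Let $\Gamma$ be infinite and amenable and suppose that $\iota^U_\Gamma$ vanishes on odd $K$-theory. Then $\iota^U_\Gamma$ is approximately unitarily equivalent to an embedding whose range lies in a simple unital AF-subalgebra of $C^*_u(\Gamma)\otimes U$. In particular, $\dimnuc(\iota^U_\Gamma)=0$.
\end{lemma}

\begin{proof}
Set $A=C^*_r(\Gamma)$. This algebra is nuclear and satisfies the UCT \cite{HK,Tu}. For a non-empty compact $\Gamma$-space $Y$, let
$$
\theta_Y:A\longrightarrow B_Y=(C(Y)\rtimes_r\Gamma)\otimes U
$$
be the canonical embedding. Consider the unital invariant subalgebras $C(Y)\subset\ell^\infty(\Gamma)$ which are generated by countably many projections. The corresponding algebras $B_Y$ have direct limit $C^*_u(\Gamma)\otimes U$, and any countably many of them are contained in another one. The groups $K_1(A)$ and $K_1(A;\ZZ/n)$ are countable. By continuity of $K$-theory, there is thus a totally disconnected compact metrisable $\Gamma$-space $Y$ such that $\theta_Y$ vanishes on odd $K$-theory.

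Let $X_0$ be a free minimal almost finite Cantor system, given by Theorem \ref{tilings}, and let $X$ be a minimal non-empty closed invariant subset of $Y\times X_0$. It projects onto $X_0$, so the action on $X$ is free and minimal and $X$ is a Cantor set. Pulling back the partitions (\ref{castle}) from $X_0$ shows that this action is almost finite. Hence $B_X$ is admissible by Lemma \ref{admissible}. The projection $X\longrightarrow Y$ shows that $\theta_X$ factors through $\theta_Y$, so $\theta_X$ vanishes on odd $K$-theory. By Lemma \ref{factor}, it is approximately unitarily equivalent to an embedding with range in a simple unital AF-subalgebra of $B_X$.

Fix $x\in X$. The orbit map $g\mapsto gx$ induces a unital equivariant $^*$-homomorphism $C(X)\longrightarrow\ell^\infty(\Gamma)$, and so a unital $^*$-homomorphism $\Theta:B_X\longrightarrow C^*_u(\Gamma)\otimes U$ with $\Theta\theta_X=\iota^U_\Gamma$. It is injective since $B_X$ is simple. Applying $\Theta$ proves the first assertion, and the second follows from Lemma \ref{local}.
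\end{proof}

The next lemma extends the rank computation made in \cite{Jabbari} for virtually abelian groups. Its first half is a $K$-theoretic form of the fact that the real homology of an amenable group injects into its uniformly finite homology (\textit{cf}.\@ \cite{BD}). One could also approach it through the equivariant Chern character of \cite{Raven}, but we give a direct argument.

\begin{lemma}\label{rational}
If $\Gamma$ is amenable, the range of $K_i(\iota_\Gamma)\otimes\mathrm{id}_\QQ$ is isomorphic to $\bigoplus_{k\geq0}H_{i+2k}(\Gamma;\QQ)$ for $i=0,1$.
\end{lemma}

\begin{proof}
In this proof all groups are tensored with $\QQ$. Consider
\begin{equation}
h_*(E\Gamma;\CC)\stackrel{j}{\longrightarrow}h_*(\EG;\CC)\stackrel{u}{\longrightarrow}h_*(\EG;\ell^\infty(\Gamma)).
\end{equation}
By (a), $u$ is the map induced by $\iota_\Gamma$. By (c), the domain of $j$ is the sum of homology groups in the statement. We will show that $uj$ is injective and has the same range as $u$.

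Give $C=C^*_u(\Gamma)$ the action by conjugation with the canonical unitaries. The inclusions $\CC\subset\ell^\infty(\Gamma)\subset C$ are equivariant. By the last assertion of Lemma \ref{spectral}, $uj$ is injective as soon as
\begin{equation}\label{inner}
h_*(E\Gamma;\CC)\longrightarrow h_*(E\Gamma;C)
\end{equation}
is. The action on $C$ is exterior equivalent to the trivial one, and the same holds on each separable subalgebra containing $C^*_r(\Gamma)$. So the two actions define isomorphic homology theories, and by (c) the spectral sequences for both sides of (\ref{inner}) degenerate at $E^2$. On the even rows of $E^2$, the map is
$$
H_p(\Gamma;\QQ)\longrightarrow H_p(\Gamma;\QQ)\otimes K_0(C),\qquad x\mapsto x\otimes[1_C].
$$
An invariant mean gives a tracial state on $C$, so $[1_C]$ is rationally non-zero. The odd rows for $\CC$ vanish. Thus (\ref{inner}) is injective on the associated graded groups, and therefore injective.

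Now take a class in $h_*(\EG;\CC)$ and represent it by $x\in h_*(Z;\CC)$, where $Z\subset\EG$ is a cocompact invariant subcomplex. Set $m=\dim Z+1$. By L\"uck and Oliver \cite[Corollary 2.7]{LO}, there is a $\Gamma$-vector bundle $V$ over $Z$ whose fibre at each point is a non-zero multiple of the regular representation of the stabiliser. Taking multiples on invariant clopen pieces, we may assume that it has constant rank $r$. Let $t$ denote the operation of twisting by $V$ and dividing by $r$. It acts on the $K$-homology of all pairs of proper $\Gamma$-CW-complexes over $Z$, and commutes with boundary maps and with changes of coefficient algebra. On an orbit $\Gamma/H$ it is multiplication by $[\ell^2(H)]/|H|\in R(H)\otimes\QQ$.

Since the $H$-algebra $\ell^\infty(\Gamma)$ is induced from the trivial subgroup, $R(H)$ acts on $K_*(\ell^\infty(\Gamma)\rtimes H)$ through the dimension. Hence $1-t$ vanishes on the $E^1$ page for $h_*(Z;\ell^\infty(\Gamma))$, so it lowers the skeletal filtration and
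\begin{equation}\label{unipotent}
(1-t)^m=0\quad\text{on } h_*(Z;\ell^\infty(\Gamma)).
\end{equation}
Next let $k_*(Z)$ be the relative groups of the projection $Z\times E\Gamma\longrightarrow Z$ for the theory $h_*(\,\cdot\,;\CC)$. They form a homology theory in $Z$. On an orbit, $h_*(\Gamma/H\times E\Gamma;\CC)$ is the rational $K$-homology of $BH$. This is one copy of $\QQ$, and it maps onto the line spanned by $[\ell^2(H)]$. So $k_*(\Gamma/H)$ is the quotient of $R(H)\otimes\QQ$ by this line, and $t$ vanishes on it. The same filtration argument gives $t^m=0$ on $k_*(Z)$.

Choose $a,b\in\QQ[t]$ with $at^m+b(1-t)^m=1$ and set $y=at^mx$. By (\ref{unipotent}), $x$ and $y$ have the same image in $h_*(Z;\ell^\infty(\Gamma))$. The image of $y$ in $k_*(Z)$ is zero, so $y$ lifts to $h_*(Z\times E\Gamma;\CC)$. Any two $\Gamma$-maps $Z\times E\Gamma\longrightarrow\EG$ are equivariantly homotopic, so the class of $y$ in $h_*(\EG;\CC)$ belongs to the range of $j$.
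\end{proof}

For virtually polycyclic groups the $K$-theory of $C^*_u(\Gamma)$ is not divisible, because of a fundamental class. When this class has odd degree it could give a further obstruction with finite coefficients. We will use an orientation reversing element of finite order to exclude it.

\begin{lemma}\label{polycyclic}
Let $\Gamma$ be virtually polycyclic. Then $K_*(C^*_u(\Gamma))$ is torsion-free. If $H_k(\Gamma;\QQ)=0$ for all odd $k$, then $K_1(\iota_\Gamma;\ZZ/n)=0$ for all $n\geq2$.
\end{lemma}

\begin{proof}
There is a model $M$ for $\EG$ which is diffeomorphic to some $\RR^d$ and on which $\Gamma$ acts smoothly and cocompactly. For virtually abelian groups this is the usual action by Euclidean isometries. In general, by Wilking \cite{Wilking}, the quotient of $\Gamma$ by its largest finite normal subgroup is a cocompact lattice in $S\rtimes K$, where $S$ is a connected, simply connected solvable Lie group and $K$ is compact. Then $M=(S\rtimes K)/K$ is such a model by \cite[Theorem 4.4]{Luck}.

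Let $\Gamma^+$ be the subgroup preserving the orientation of $M$, and let $\Gamma_0\subset\Gamma^+$ be a torsion-free normal subgroup of finite index in $\Gamma$. Lifting a $\Gamma/\Gamma_0$-invariant triangulation of $M/\Gamma_0$ \cite{Illman} and subdividing makes $M$ a $\Gamma$-CW-complex. The map
\begin{equation}
\sigma\otimes f\mapsto\sum_{g\in\Gamma}f(g)\,g^{-1}\sigma
\end{equation}
identifies $C_*(M)\otimes_\Gamma(\ZZ/n)^\Gamma$ with the locally finite chains of $M$ with coefficients in $\ZZ/n$. It identifies $C_*(M)\otimes_\Gamma\ell^\infty(\Gamma,\ZZ)$ with the locally finite chains having bounded integer coefficients. By Poincar\'e duality,
\begin{equation}\label{modn}
H_p(\Gamma;(\ZZ/n)^\Gamma)=\begin{cases}\ZZ/n,&p=d,\\0,&p\neq d,\end{cases}
\end{equation}
and the generator is the fundamental cycle $[M]$. This cycle is bounded, so $H_d(\Gamma;\ell^\infty(\Gamma,\ZZ))=\ZZ[M]$ maps onto the group in (\ref{modn}). The long exact coefficient sequences now show that $H_p(\Gamma;\ell^\infty(\Gamma,\ZZ))$ is a rational vector space for $p<d$.

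For the first assertion we may suppose $\Gamma=\Gamma_0$, as $C^*_u(\Gamma)$ and $C^*_u(\Gamma_0)$ are Morita equivalent. Then $[M]$ is the image of the fundamental class of the closed manifold $M/\Gamma$. By (c) and naturality, a non-zero multiple of $[M]$ is killed by all the differentials in the spectral sequence for $h_*(M;\ell^\infty(\Gamma))$. Suppose that the groups $E^r_{p,q}$ with $p<d$ are rational vector spaces, as they are for $r=2$. The differential leaving column $d$ has torsion image in a torsion-free group, so it is zero. The other differentials are maps of rational vector spaces, and the assumption passes to $E^{r+1}$. Hence all the groups $E^\infty_{p,q}$ are torsion-free, and so is $K_*(C^*_u(\Gamma))$.

We return to the original $\Gamma$ and assume that its odd rational homology vanishes. Fix $n$ and set $O=\mathcal{O}_{n+1}$ and $C=\ell^\infty(\Gamma)\otimes O$. By (a), we have to show that
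\begin{equation}\label{goal}
h_1(M;O)\longrightarrow h_1(M;C)
\end{equation}
is zero. If $d$ is even, then $h_1(M;C)=0$ by (\ref{modn}) and Lemma \ref{spectral}. So let $d$ be odd.

Since $H_*(M/\Gamma;\QQ)=H_*(\Gamma;\QQ)$, the Euler characteristic of $M/\Gamma$ is positive. The rational cohomology of $M/\Gamma^+$ consists of the $\Gamma^+/\Gamma_0$-invariant classes of $M/\Gamma_0$. It satisfies Poincar\'e duality in the odd dimension $d$, so $\chi(M/\Gamma^+)=0$. If every point stabiliser were contained in $\Gamma^+$, the map $M/\Gamma^+\longrightarrow M/\Gamma$ would be a finite covering, and these two facts would contradict each other. Hence there is a point $z\in M$ whose stabiliser $H$ contains an element reversing the orientation.

Choose an $H$-invariant open neighbourhood $W$ of $z$, equivariantly diffeomorphic to $V=T_zM$, such that $\Gamma W\cong\Gamma\times_HW$. Restriction to $C_0(\Gamma W)$ gives a commutative square
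\begin{equation}\label{square}
\begin{array}{ccc}
h_1(M;O)&\longrightarrow&h_1(M;C)\\
\big\downarrow&&\big\downarrow\\
KK_1^H(C_0(V),O)&\longrightarrow&KK_1^H(C_0(V),C).
\end{array}
\end{equation}
The right vertical map is injective. Indeed, after subdividing we may assume that $W$ contains an open $d$-simplex $\sigma$. By (\ref{modn}), restriction to the open $d$-simplices embeds $h_1(M;C)$ into the multiples of $[M]$ in $E^1_{d,1-d}$. Such a multiple is determined by its coefficients on the orbit of $\sigma$, and restriction to this orbit factors through $\Gamma W$.

It remains to show that the bottom map of (\ref{square}) is zero. By equivariant Bott periodicity, $KK^H_*(C_0(V),\CC)$ is the $K$-theory of the finite dimensional graded $C^*$-algebra $\mathrm{Cliff}(V)\rtimes H$. It is therefore free abelian, as observed by Karoubi \cite{Karoubi}. By the $KK^H$-version of (\ref{bockstein}), every element of $KK_1^H(C_0(V),O)$ is the reduction of some $w\in KK^H_1(C_0(V),\CC)$. We claim that $w$ already vanishes in $KK_1^H(C_0(V),\ell^\infty(\Gamma))$. The inclusion $\CC\subset\ell^\infty(\Gamma)$ factors $H$-equivariantly through $C(H)$. Under the induction isomorphism
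\begin{equation}
KK_1^H(C_0(V),C(H))\cong KK_1(C_0(V),\CC)\cong\ZZ,
\end{equation}
the image of $w$ is its underlying non-equivariant class. That class is invariant under $H$, while an orientation reversing element acts on $\ZZ$ by $-1$. So it is zero. This proves the claim, and hence (\ref{goal}) is zero.
\end{proof}

We can now put the three steps together.

\begin{theorem}\label{main}
Let $\Gamma$ be a countable discrete group.
\begin{enumerate}[(i)]
\item The inclusion $C^*_r(\Gamma)\subset C^*_u(\Gamma)$ has nuclear dimension zero if and only if $\Gamma$ is amenable and the inclusion vanishes on odd $K$-theory.
\item The inclusion $C^*_r(\Gamma)\subset C^*_u(\Gamma)\otimes\mathcal{Q}$ has nuclear dimension zero if and only if $\Gamma$ is amenable and $H_k(\Gamma;\QQ)=0$ for all odd $k$.
\item If $\Gamma$ is virtually polycyclic or has large products, then $C^*_r(\Gamma)\subset C^*_u(\Gamma)$ has nuclear dimension zero if and only if $\Gamma$ is amenable and $H_k(\Gamma;\QQ)=0$ for all odd $k$.
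\end{enumerate}
\end{theorem}

\begin{proof}
All the conditions hold for finite groups, and by Lemma \ref{necessary} they all fail for non-amenable groups. So let $\Gamma$ be infinite and amenable. By Lemmas \ref{necessary} and \ref{sufficient}, $\iota^U_\Gamma$ has nuclear dimension zero exactly when it vanishes on odd $K$-theory. For $U=\CC$ this is (i).

The $K$-theory of $C^*_u(\Gamma)\otimes\mathcal{Q}$ is $K_*(C^*_u(\Gamma))\otimes\QQ$, and it is zero with finite coefficients. Thus $\iota^{\mathcal{Q}}_\Gamma$ vanishes on odd $K$-theory if and only if $K_1(\iota_\Gamma)\otimes\mathrm{id}_\QQ=0$, and (ii) follows from Lemma \ref{rational}.

In (iii), necessity follows from (i) and Lemma \ref{rational}. Conversely, suppose the odd rational homology vanishes. Then the range of $K_1(\iota_\Gamma)$ is a torsion group by Lemma \ref{rational}. As $K_1(C^*_u(\Gamma))$ is torsion-free by Lemma \ref{polycyclic} or Lemma \ref{products}, we get $K_1(\iota_\Gamma)=0$. In the virtually polycyclic case $K_1(\iota_\Gamma;\ZZ/n)=0$ by Lemma \ref{polycyclic}. In the other case $K_1(C^*_u(\Gamma);\ZZ/n)=0$ by Lemma \ref{products} and (\ref{bockstein}). Now (i) applies.
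\end{proof}

The first consequence answers Jabbari's question.

\begin{corollary}\label{crystal}
Let $\Gamma$ have a normal subgroup $\ZZ^d$ of finite index, with holonomy group $F\subset\mathrm{GL}_d(\ZZ)$. Then $\dimnuc(\iota_\Gamma)=0$ if and only if $(\Lambda^k\QQ^d)^F=0$ for all odd $k$. In particular, the dimension is zero whenever $-1\in F$.
\end{corollary}

\begin{proof}
The transfer gives $H_k(\Gamma;\QQ)\cong(\Lambda^k\QQ^d)^F$, so this is a case of Theorem \ref{main}(iii).
\end{proof}

\begin{corollary}\label{examples}
The inclusion $\iota_\Gamma$ has nuclear dimension zero for $\Gamma=D_\infty\wr D_\infty$, for a non-trivial torsion-free locally nilpotent group, and for the first Grigorchuk group.
\end{corollary}

\begin{proof}
In each case we check that the group is amenable, has large products and is rationally acyclic. The group $D_\infty=\ZZ/2*\ZZ/2$ is solvable and rationally acyclic. By the K\"unneth formula and the Lyndon-Hochschild-Serre spectral sequence, so is $D_\infty\wr D_\infty$.

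Let $\Lambda$ be McLain's group of upper unitriangular rational matrices, indexed by the ordered set $\QQ$, with finitely many non-zero entries off the diagonal. It is countable, torsion-free, locally nilpotent and acyclic \cite{Berrick}. Then $\bigoplus_{\mathbb{N}}\Lambda$ has the same properties and has large products.

Finally, let $G=\langle a,b,c,d\rangle$ be the Grigorchuk group. We use the following facts from \cite[Chapter VIII]{Harpe}. The group $G$ is an infinite amenable torsion group acting on the binary tree. It has a normal subgroup $K$ of finite index such that the product $K^{2^n}$, acting on the subtrees at level $n$, is a normal subgroup of finite index in $G$ for every $n$. In particular, $G$ has large products. The recursion $b=(a,c)$, $c=(a,d)$, $d=(1,b)$ also makes sense in the virtually free group $E=\langle a\rangle*\{1,b,c,d\}$, where it defines homomorphisms
$$
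\phi_n:E\longrightarrow E^{2^n}\rtimes\mathrm{Sym}(2^n).
$$
Since the recursion contracts word length, the kernels of the $\phi_n$ increase to the kernel of $E\longrightarrow G$. Thus $G=\varinjlim\phi_n(E)$.

For completeness, we deduce rational acyclicity. A class in $H_j(G;\QQ)$, $j\geq1$, comes from some $\phi_n(E)$. Hence it comes from the preimage $P\subset\phi_n(E)$ of $K^{2^n}$, which has finite index. The map $P\longrightarrow K^{2^n}$ factors through $\widetilde{K}^{2^n}$, where $\widetilde{K}$ is the preimage of $K$ in $E$. Now $\widetilde{K}\longrightarrow K$ is zero on rational homology in positive degrees, because $\widetilde{K}$ is virtually free and $K$ is torsion. By the K\"unneth formula the same holds for $\widetilde{K}^{2^n}\longrightarrow K^{2^n}$, so the class is zero.
\end{proof}

\begin{remark}
Together with the bounds in \cite{Jabbari}, Theorem \ref{main}(i) gives $\dimnuc(\iota_\Gamma)$ for every countable group. It is zero under the conditions stated there, one for the remaining exact groups, and infinite otherwise. We do not know whether the homological criterion in (iii) holds for all groups. By (ii), a counterexample would be an amenable group for which the only obstructions come from torsion in $K_1$ or from finite coefficients.
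\end{remark}

\end{document}
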